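\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{The structure of large sets of equiangular lines with common angle $\arccos(1/5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lemmens--Seidel conjecture, whose proof was completed by Yoshino, gives the maximum number of equiangular lines with common angle $\arccos(1/5)$ in dimension $d\ge 23$.
We determine the structure behind both terms of its formula.
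First, a set of equiangular lines having $177$ members in a $23$-dimensional subspace is contained in the set of $276$ equiangular lines in dimension $23$.
Second, any other set of $n\ge276$ lines with this angle either comes from a graph with largest eigenvalue at most $2$, or satisfies $n\le d+3$ and $n\le 2486$.
Both bounds are sharp, and the latter determines the threshold in Neumaier's theorem of 1989.
As consequences, we find all extremal sets in the Lemmens--Seidel conjecture and the largest strongly maximal set, and we prove that the strongly regular graphs with parameters $(253,112,36,60)$ and $(243,110,37,60)$ are unique.
No computer is used.
\end{abstract}

\maketitle

\section{Introduction}
Lines through the origin of $\R^d$ are called \emph{equiangular} when all pairs of them meet at one common angle.
Let $N(d)$ be the largest number of such lines, and $N_\alpha(d)$ the largest number with common angle $\arccos(\alpha)$.
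Djaljapayan, Liao and Yu~\cite{DLY} recently determined $N(18)$, $N(19)$ and $N(20)$ (see also~\cite{GPZ}), so that $N(d)$ is now known for all $d\le41$.
For $23\le d\le 41$ it is attained by a set $\cW$ of $276$ lines in $\R^{23}$ with common angle $\arccos(1/5)$.
Goethals and Seidel~\cite{GS} proved that $\cW$ is the only set of $276$ equiangular lines in $\R^{23}$ up to isometry.

For each fixed angle, the asymptotic behavior of $N_\alpha(d)$ was found by Jiang et al.~\cite{JTYZZ}.
Results for all dimensions are available for only a few angles~\cite{GL,GJTW,LS}.
The best known of them is the following, conjectured in 1973.

\begin{theorem}[The Lemmens--Seidel conjecture]\label{thm:LS}
If $d\ge23$, then $N_{1/5}(d)=\max\{276,\lfloor 3(d-1)/2\rfloor\}$.
\end{theorem}

It was proved by the pillar method, one base size at a time, in~\cite{LS,LY,CKLY} and finally by Yoshino~\cite{Y}.
The first term of the formula comes from $\cW$.
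The second comes from the sets \emph{of Dynkin type}, which induce a graph with largest eigenvalue at most $2$ (see Section~\ref{sec:not}).
The pillar method bounds cardinalities, but leaves open whether a large set has to come from one of these two sources.
This is the question we study.

We begin with $\cW$.
For the angle $\arccos(1/3)$, every set in $\R^7$ lies in the set of $28$ lines~\cite{Y3}.
Lin and Yu~\cite{LY} claimed an embedding theorem of this kind for $\cW$, and Greaves et al.~\cite{GSY} asked whether their sets of $57$ lines in $\R^{18}$ lie in $\cW$.
Yoshino~\cite{Y} showed that they do not, which refutes the claim.
Indeed these sets are \emph{strongly maximal}, meaning that no line can be added in any dimension, and many more such sets were found in~\cite{LMTY}.
In the positive direction, Glazyrin and Yu~\cite{GY} showed that $276$ lines with this angle in dimension at most $59$ span only $23$ dimensions.
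Our first theorem shows that an embedding theorem does hold as soon as the number of lines exceeds $N(22)=176$.

\begin{theorem}\label{thm:A}
Let $U$ be a set of equiangular lines in a Euclidean space of any dimension.
If $177$ lines of $U$ lie in a subspace of dimension $23$, then $U$ is contained in an isometric copy of $\cW$.
\end{theorem}

We turn to the second source.
Neumaier~\cite{N} proved that all sufficiently large sets with common angle $\arccos(1/5)$ are of Dynkin type.
He stated without proof that the threshold lies between $2486$ and $45374$; see~\cite[Section~6]{GKMS}.
Our second theorem finds the threshold and describes all sets with at least $276$ lines.
For a graph $G$ with adjacency matrix $A$ such that $(2I-A)w=\one$ is solvable, let $\rho(G)$ be the sum of the entries of $w$.
This does not depend on the solution.

\begin{theorem}\label{thm:B}
Let $U$ be a set of $n\ge276$ equiangular lines with common angle $\arccos(1/5)$ spanning $\R^d$.
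Then exactly one of the following holds.
\begin{enumerate}
\item $U$ is isometric to $\cW$.
\item $U$ is of Dynkin type.
\item $U$ induces a graph $H+D$, where $D$ has largest eigenvalue less than $2$, $H$ is a connected graph with maximum degree $3$ and at most one cycle, $\lambda_2(H)\le2<\lambda_1(H)$, and $\rho(H)+\rho(D)\le-2$.
\end{enumerate}
Conversely, every graph as in \textup{(iii)} is induced by a set with this angle.
In case \textup{(iii)},
\[
n\le d+3\qquad\text{and}\qquad n\le2486.
\]
Both bounds are attained, the second only by the graph $E_{10}+2476K_1$.
\end{theorem}

The proof does not use Theorem~\ref{thm:LS}, and so gives a short proof of it that is independent of the base size.
We also obtain the extremal sets.

\begin{corollary}\label{cor:ext}
For $23\le d\le184$, the only set attaining $N_{1/5}(d)$ is $\cW$.
For $d\ge185$, the sets attaining it are those inducing $\frac{d-1}2K_3$ if $d$ is odd, those inducing $\frac{d-2}2K_3+K_1$ or $\frac{d-4}2K_3+C_4$ if $d$ is even, and also $\cW$ if $d=185$.
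\end{corollary}

Cao et al.~\cite{CKMY} asked whether $\cW$ is the only strongly maximal set with its angle.
In view of the negative answer in~\cite{Y}, one wants to know how large the others can be.

\begin{corollary}\label{cor:max}
There are finitely many strongly maximal sets with common angle $\arccos(1/5)$.
The largest is unique and has $2486$ lines.
Those in $\R^{23}$ other than $\cW$ have at most $176$ lines.
\end{corollary}

Theorem~\ref{thm:A} also applies to two well-known strongly regular graphs (see~\cite{BVM}), whose uniqueness we have not seen in the literature.

\begin{corollary}\label{cor:srg}
There is only one strongly regular graph with parameters $(253,112,36,60)$, and only one with parameters $(243,110,37,60)$.
\end{corollary}

We do not know whether $177$ is the best constant in Theorem~\ref{thm:A}.
Sets of fewer than $276$ lines that do not satisfy its hypothesis remain unclassified.

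Several of our tools come from earlier work.
Lemma~\ref{lem:proj}~(i), and its use with the top eigenvector in Proposition~\ref{prop:deg}, are due to Balla~\cite{B}.
The lattice in Section~\ref{sec:A} is built with the switching root of~\cite{CKMY}.
The strategy of excluding dual vectors of norm $1$ and passing to a unimodular lattice is used in~\cite{DLY} in dimensions $18$ to $20$.
Here theta series replace the classification of lattices, which lets us reach rank $28$.
Studying the matrix $2I-A$ through Dynkin diagrams goes back to~\cite{LS,N}.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:ineq} contains two basic inequalities.
In Section~\ref{sec:short} we exclude short dual vectors, and in Section~\ref{sec:A} we prove Theorem~\ref{thm:A}.
Section~\ref{sec:rho} studies the invariant $\rho$, and Section~\ref{sec:B} proves Theorem~\ref{thm:B}.
The corollaries are proved in Section~\ref{sec:cor}.

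\section{Notations}\label{sec:not}
We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector, and $\Sigma c$ for the sum of the entries of a vector $c$.
The \emph{norm} of a vector $x$ is $|x|^2=(x,x)$.
Graphs are finite and simple, $G+H$ is a disjoint union, and $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$ are the eigenvalues of the adjacency matrix $A(G)$.
Put $C(G):=2I-A(G)$.

Let $U$ be a set of $n$ lines with common angle $\arccos(1/5)$.
We choose a vector of norm $5$ on each line, and write $U$ also for the set of these vectors.
Their mutual inner products are $\pm1$.
Joining the pairs with inner product $-1$ gives a graph $G$, which we say is \emph{induced} by $U$.
Other choices of signs give the graphs switching equivalent to $G$.
The Gram matrix of $U$ is $2C(G)+J$, and we call a graph \emph{admissible} if this matrix is positive semidefinite.
The \emph{frame operator} $F:=\sum_{v\in U}vv^\top$ has the same non-zero eigenvalues as the Gram matrix, so
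\begin{equation}\label{eq:tr}
\tr F=5n,\qquad \tr F^2=n(n+24).
\end{equation}
It follows that $n\le176$ in $\R^{22}$, and that $F=60I$ for $\cW$.

A graph is a \emph{Dynkin graph} if $\lambda_1\le2$, and is \emph{of finite type} if $\lambda_1<2$.
The connected graphs of finite type are $A_r$, $D_r$, $E_6$, $E_7$ and $E_8$.
The other connected Dynkin graphs are the \emph{affine diagrams} $\tilde A_r$, $\tilde D_r$, $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$~\cite[Theorem~3.1.3]{BH}.
The kernel of $C(X)$ for an affine diagram $X$ is spanned by a positive integer vector $\delta$ with smallest entry $1$.
Its entries are called \emph{labels}, and $h:=\Sigma\delta$ is the Coxeter number.
For $r\ge 9$, the tree $E_r$ is obtained from $E_8$ by prolonging the longest arm, so that $E_9=\tilde E_8$.
The invariant $\rho$ is additive on disjoint unions.
For a connected graph of finite type it is the norm of the Weyl vector:
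\begin{equation}\label{eq:weyl}
\rho(A_r)=\tfrac{r(r+1)(r+2)}{12},\quad
\rho(D_r)=\tfrac{r(r-1)(2r-1)}{6},\quad
\rho(E_6)=78,\quad \rho(E_7)=\tfrac{399}2,\quad \rho(E_8)=620.
\end{equation}
The second formula remains valid for $D_2:=2A_1$ and $D_3:=A_3$.

Lattices are positive definite and integral.
A \emph{root} is a vector of norm $2$.
A vector $\chi$ of a unimodular lattice $\Lambda$ is \emph{characteristic} if $(\chi,x)\equiv|x|^2\pmod2$ for all $x\in\Lambda$.
The characteristic vectors form a coset of $2\Lambda$.

\section{Two inequalities}\label{sec:ineq}
In Sections~\ref{sec:ineq} and~\ref{sec:short}, $U$ is a set of $n$ lines with common angle $\arccos(1/5)$.

\begin{lemma}\label{lem:proj}
Let $Z$ be a symmetric matrix, and put $z_v:=v^\top Zv$ for $v\in U$.
\begin{enumerate}
\item In any dimension, $\sum_v z_v^2-\frac1{n+24}\left(\sum_v z_v\right)^2\le24\tr Z^2$.
\item In $\R^{23}$, $\sum_v z_v^2\le24\tr Z^2+12(\tr Z)^2$.
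\end{enumerate}
\end{lemma}
\begin{proof}
For the trace inner product, the matrices $vv^\top$ have Gram matrix $24I+J$, whose inverse is $\frac1{24}(I-\frac1{n+24}J)$.
So (i) says that the projection of $Z$ onto their span is no longer than $Z$.

On symmetric matrices of order $23$, the form $\langle X,Y\rangle:=\tr XY-\frac1{25}\tr X\tr Y$ is positive definite.
For this form the matrices $vv^\top$ are pairwise orthogonal and have norm $24$.
The matrix $Z':=Z+\frac12(\tr Z)I$ satisfies $\langle Z',Y\rangle=\tr ZY$ for all $Y$.
Hence (ii) is Bessel's inequality for $Z'$.
\end{proof}

\begin{corollary}\label{cor:mom}
Let $U\subset\R^{23}$ and $e\in\R^{23}$.
Put $\varepsilon:=|e|^2$ and $S_j:=\sum_{v\in U}(e,v)^j$.
Then $S_4\le36\varepsilon^2$ and
\[
(60\varepsilon-S_2)^2\le(276-n)(36\varepsilon^2-S_4).
\]
\end{corollary}
\begin{proof}
Lemma~\ref{lem:proj}~(ii) with $Z=ee^\top-cI$ gives
$(36\varepsilon^2-S_4)-10c(60\varepsilon-S_2)+25c^2(276-n)\ge0$
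for every real $c$.
\end{proof}

\section{Short dual vectors in dimension $23$}\label{sec:short}
In this section we assume that $U\subset\R^{23}$ and $n\ge177$.
In particular, $U$ spans $\R^{23}$.

\begin{lemma}\label{lem:odd}
If $y\in\R^{23}$ and $(y,v)$ is an odd integer for all $v\in U$, then $|y|^2>3$.
\end{lemma}
\begin{proof}
Suppose that $s:=|y|^2\le3$, and put $z_v:=(y,v)^2\in\{1,9\}$.
Apply Lemma~\ref{lem:proj}~(ii) to $Z=\frac12(yw^\top+wy^\top)$, and sum over the vectors $w$ of an orthonormal basis of $y^\perp$.
This gives
\begin{equation}\label{eq:odd}
\sum_{v}z_v(5-z_v/s)\le264s.
\end{equation}
If $s\ge2$, then each summand is at least $5-1/s$, so $n\le264s^2/(5s-1)<170$.
If $s<2$, we add $\sum_vz_v^2/s\le36s$ to~\eqref{eq:odd} and obtain $n\le\sum_vz_v\le60s<120$.
Both contradict $n\ge177$.
\end{proof}

\begin{proposition}\label{prop:dual}
If $e\in\R^{23}$ is non-zero and $(e,v)\in\Z$ for all $v\in U$, then $|e|^2>1$.
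\end{proposition}
\begin{proof}
Suppose that $\varepsilon:=|e|^2\le1$.
Then $|(e,v)|\le2$ for $v\in U$.
If $t_2$ vectors attain $2$, then $S_4=S_2+12t_2$.
Since $276-n\le99$, Corollary~\ref{cor:mom} gives
\[
S_2^2+(99-120\varepsilon)S_2+36\varepsilon^2+1188t_2\le0,
\]
and hence $S_2^2-21S_2+1188t_2<0$.
Therefore $t_2=0$, and $t:=S_2$ satisfies $1\le t\le20$.
After changing signs, $U$ consists of vectors $v_1,\dots,v_t$ with $(e,v_i)=1$ and a set $U_0\subset e^\perp$ of size $n_0\ge177-t\ge157$.

Let $A$ be the adjacency matrix of the graph induced by $v_1,\dots,v_t$, and $m$ its number of edges.
Put $P:=I-A/2$ and $\tau:=1/\varepsilon-1\ge0$.
The projections $y_i$ of the $v_i$ onto $e^\perp$ have Gram matrix $\Gamma:=4P-\tau J$.
So $P$ is positive semidefinite.
In particular, $m\le t$ and the eigenvalues of $A$ lie in $[-2,2]$.

Let $F_0$ be the frame operator of $U_0$, acting on $e^\perp$.
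Since $(y_i,v)=\pm1$ for $v\in U_0$, we have $y_i^\top F_0y_i=n_0$.
For an edge $\{i,j\}$, the vector $e':=(y_i+y_j)/2$ has norm $\varepsilon'=1-\tau\le1$, and has inner product $0$ or $\pm1$ with each vector of $U_0$.
Let $t'$ be the number of non-zero values.
Corollary~\ref{cor:mom} for $U_0$ gives $(60\varepsilon'-t')^2\le119(36\varepsilon'^2-t')$.
Hence $t'^2-t'\le684$, so $t'\le26$.
Thus
\begin{equation}\label{eq:edge}
y_i^\top F_0y_j=2t'-n_0\le52-n_0\qquad\text{for every edge }\{i,j\}.
\end{equation}

Put $a:=n_0/11$ and $\sigma:=\tau(t-m)\ge0$.
Consider the following operators on the $22$-dimensional space $e^\perp$:
\[
T:=F_0-\tfrac52aI,\qquad Z:=\sum_{i,j}P_{ij}\,y_iy_j^\top.
\]
By~\eqref{eq:tr}, we have $\tr T=0$ and $\tr T^2=\frac32a(176-n_0)\le\frac32a(t-1)$.
Also $\tr Z=\tr P\Gamma=4t+2m-\sigma$.
By~\eqref{eq:edge} and $a\ge13$,
\[
\tr TZ\ge tn_0+m(n_0-52)-\tfrac52a(4t+2m-\sigma)\ge a\left(t+2m+\tfrac52\sigma\right).
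\]
Since $0\preceq P^{1/2}\Gamma P^{1/2}\preceq4P^2$, and since $\tr A^3\ge0$ and $\tr A^4\le4\tr A^2=8m$, we have
\[
\tr Z^2\le16\tr P^4\le16t+56m.
\]
With $c:=(2t+m)/11$, this gives $\tr(Z-cI)^2\le16t+56m-22c^2+2c\sigma$.
The Cauchy--Schwarz inequality for $T$ and $Z-cI$ now yields
\[
n_0\left(t+2m+\tfrac52\sigma\right)^2\le(t-1)\left(264t+924m-3(2t+m)^2+3(2t+m)\sigma\right).
\]
We have $5n_0(t+2m)\ge3(t-1)(2t+m)$, so the inequality remains true with $\sigma$ replaced by $0$.
Using $n_0\ge177-t$ and expanding, we obtain
\[
11t(t^2-9t+24)+(8t^2-228t+924)m+(705-t)m^2\le0.
\]
The first term is at least $44t$.
Since $m^2\ge m$, the other two add up to at least $(8t^2-229t+1629)m\ge-10m\ge-10t$.
This is a contradiction.
\end{proof}

\section{A proof of Theorem~\ref{thm:A}}\label{sec:A}
We need the standard description of the theta series of a unimodular lattice and of its shadow.
Put
\[
\theta_2:=\sum_{m\in\Z}q^{(m+1/2)^2},\quad \theta_3:=\sum_{m\in\Z}q^{m^2},\quad \theta_4:=\sum_{m\in\Z}(-q)^{m^2},\quad
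\Delta:=\frac{\theta_2^4\theta_4^4}{16},\quad \Delta':=-\frac{\theta_3^4\theta_4^4}{16}.
\]

\begin{theorem}[\cite{CS90,NV,P}]\label{thm:theta}
Let $\Lambda$ be a unimodular lattice of rank $k$, and $p$ a homogeneous harmonic polynomial of degree $2$.
There are numbers $a_j$ and $c_j$ $(0\le j\le k/8)$ such that
\begin{align*}
\sum_{x\in\Lambda}q^{|x|^2}&=\sum_ja_j\theta_3^{k-8j}\Delta^j,&
\sum_{x\in\Lambda}p(x)q^{|x|^2}&=(\theta_4^4-\theta_2^4)\sum_jc_j\theta_3^{k-8j}\Delta^j,\\
\sum_{\chi}q^{|\chi|^2/4}&=\sum_ja_j\theta_2^{k-8j}\Delta'^j,&
\sum_{\chi}p(\chi/2)q^{|\chi|^2/4}&=-(\theta_3^4+\theta_4^4)\sum_jc_j\theta_2^{k-8j}\Delta'^j,
\end{align*}
where $\chi$ runs over the characteristic vectors.
\end{theorem}

\begin{lemma}\label{lem:theta}
Let $\Lambda$ be an odd unimodular lattice of rank $k$ with $24\le k\le31$, having no vector of norm $1$.
Let $R$ be its set of roots, and $X$ its set of characteristic vectors of norm $k-24$.
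Then for every $u\in\R\Lambda$,
\begin{equation}\label{eq:shell}
\begin{split}
\sum_{x\in\Lambda,\ |x|^2=3}(x,u)^2={}&\left(4(k^2-69k+1208)+2|R|\right)|u|^2-(72-2k)\sum_{\beta\in R}(\beta,u)^2\\
&+2^{33-k}\sum_{\chi\in X}\left((\chi,u)^2-|u|^2\right).
\end{split}
\end{equation}
Moreover, if $k=24$, then $|R|\ne2$.
\end{lemma}
\begin{proof}
We have $\Delta=q-8q^2+28q^3+\cdots$ and $\theta_4^4-\theta_2^4=1-24q+\cdots$.
Compare coefficients up to $q^3$ in the first line of Theorem~\ref{thm:theta}.
We find $a_0=1$, $a_1=-2k$ and $a_2=|R|+2k^2-46k$, and the number of vectors of norm $3$ is
\[
\tfrac43k(k^2-69k+1208)+(2k-48)|R|+a_3.
\]
We also find $c_0=c_1=0$, $c_2=\sum_{\beta\in R}p(\beta)$ and $\sum_{|x|^2=3}p(x)=(2k-72)c_2+c_3$.
The coefficients of $q^{(k-24)/4}$ in the second line give $a_3=-2^{36-k}|X|$ and $c_3=2^{33-k}\sum_{\chi\in X}p(\chi)$.
Taking $p(x)=(x,u)^2-|u|^2|x|^2/k$, we obtain~\eqref{eq:shell}.

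Suppose that $k=24$ and $R=\{\pm r\}$, and take $u=r$.
Since $\Lambda$ is odd, $X$ is empty and $a_3=c_3=0$.
By the coefficients of $q^2$ in the second line, there are $a_2=50$ characteristic vectors of norm $8$, and the sum of $p(\chi/2)$ over them is $-2c_2=-46/3$.
Then the sum of $(\chi/2,r)^2$ over them is $25/3-46/3<0$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $U$ be a set of at least $177$ lines with common angle $\arccos(1/5)$ in a $23$-dimensional space $V$.
Let $U'$ be a set of equiangular lines obtained from $U$ by adding at most one line, not necessarily in $V$.
Then $U'$ is contained in an isometric copy of $\cW$.
\end{proposition}
\begin{proof}
Take a vector $r$ of norm $2$ orthogonal to $U'$, and put $x_v:=r/2+v/\sqrt2$ for $v\in U'$.
Then $|x_v|^2=3$, $(x_v,r)=1$, and $(x_v,x_w)\in\{0,1\}$ for $v\ne w$.
So $r$ and the vectors $x_v$ generate a lattice $M'$ of rank at most $25$.
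Let $M$ be the sublattice of rank $24$ generated by $r$ and the $x_v$ with $v\in U$.

The lattice $M'$ embeds in a unimodular lattice $\Lambda'$ of rank $28$ (cf.~\cite{CS89}).
Indeed, by the Hasse--Minkowski theorem we may assume that $M'\subset\Q^{28}$, and then $M'+\{z\in\Z^{28}:(z,M')\subset\Z\}$ is unimodular.

For $\mu\in\Lambda'$, write its projection onto $\R M$ as $\frac j2r+\sqrt2\,e$, where $j=(\mu,r)\in\Z$ and $e\in V$.
Then
\begin{equation}\label{eq:mu}
(\mu,x_v)=j/2+(e,v)\quad(v\in U),\qquad j^2/2+2|e|^2\le|\mu|^2.
\end{equation}
Suppose that $|\mu|^2\le2$.
If $j=0$, then $e=0$ by Proposition~\ref{prop:dual}.
The case $j=\pm1$ contradicts Lemma~\ref{lem:odd} for $y=2e$.
If $j=\pm2$, then $\mu=\pm r$.
Hence
\begin{equation}\label{eq:short}
\text{every vector of norm $1$ or $2$ in $\Lambda'$ is $\pm r$ or is orthogonal to $M$.}
\end{equation}

Write $\Lambda'=\Z^{28-k}\perp\Lambda$, where $\Lambda$ has no vector of norm $1$.
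By~\eqref{eq:short}, $M\subset\Lambda$, so $\Lambda$ is odd and $24\le k\le28$.
For $v\in U'$, the component of $x_v$ in $\Lambda$ has inner product $1$ with $r$, so its norm is at least $3$ by~\eqref{eq:short}.
Therefore $M'\subset\Lambda$.

Let $R$ and $X$ be as in Lemma~\ref{lem:theta}.
The roots other than $\pm r$ lie in a space of dimension $k-24$.
Thus $|R|$ is at most $2,4,8,14,26$ for $k=24,25,26,27,28$, respectively.
By Lemma~\ref{lem:theta}, $k\ne24$.

Let $Y$ be the set of $x\in\Lambda$ with $|x|^2=3$ and $(x,r)=1$.
It is invariant under $x\mapsto r-x$.
The lines $\R(x-r/2)$ with $x\in Y$ number $\ell:=|Y|/2$ and include those of $U'$, so $\ell\ge177$.
Since $\Lambda$ has no vector of norm $1$, a root and a vector of norm $3$ have inner product $0$ or $\pm1$.
Hence the left side of~\eqref{eq:shell} for $u=r$ equals $4\ell$.

Let $\chi\in X$.
Then $(\chi,r)$ is even and $|\chi|^2\le4$.
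If $(\chi,r)=0$, then~\eqref{eq:mu} gives a vector $e$ of norm at most $2$ having odd inner products with $U$, contrary to Lemma~\ref{lem:odd}.
So $(\chi,r)=\pm2$, and $\chi\mp r$ has norm $k-26$.
Now~\eqref{eq:shell} gives
\begin{equation}\label{eq:count}
\ell=2k^2-134k+2272+|R|+2^{32-k}|X|.
\end{equation}
If $X$ is empty, then $\ell$ is at most $176,148,126,114$ for $k=25,26,27,28$, respectively.
Hence $X$ is non-empty, and $k=26$ or $k=28$.

Suppose that $k=28$.
Then $r+\beta$ is characteristic for some root $\beta\perp M$.
Since $2\Lambda$ has minimum norm at least $8$, we get $X=\{\pm r\pm\beta\}$.
Every root has even inner product with $r+\beta$, so the roots other than $\pm r,\pm\beta$ are orthogonal to $\beta$ and to $M$.
They lie in a space of dimension $3$, so $|R|\le16$.
Then~\eqref{eq:count} gives $\ell\le168$, a contradiction.

Therefore $k=26$, $X=\{\pm r\}$ and $\ell=268+|R|$.
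As $r$ is characteristic, the vectors of norm $3$ are those of $Y\cup-Y$.
Fix $x\in Y$, put $u:=x-r/2$, and let $g$ be the number of roots $\beta\perp r$ with $(\beta,x)=1$.
For $x'\in Y$, the value $|(x',u)|$ is $5/2$ if $x'\in\{x,r-x\}$.
It is $3/2$ if $x'=x-\beta$ or $x'=r-x+\beta$ for such a root $\beta$, and it is $1/2$ otherwise.
So~\eqref{eq:shell} reads
\[
\ell+24+8g=\tfrac52(104+2|R|)-40g,
\]
that is, $|R|=8+12g$.
Since $|R|\le8$, we conclude that $|R|=8$, that $\ell=276$, and that $g=0$ for every $x\in Y$.
Thus the $276$ lines are equiangular and orthogonal to all roots.
The eight roots span a space of dimension $3$, so the lines lie in a space of dimension $23$.
They form a copy of $\cW$ by~\cite{GS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $V$ be the subspace, and let $\arccos(\alpha)$ be the common angle.
We use three facts from~\cite{LS}.
Since $177>2\cdot23$, the number $1/\alpha$ is an odd integer.
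We have $N_{1/3}(23)=44$.
For $\alpha\le1/7$, we have $N_\alpha(23)\le23(1-\alpha^2)/(1-23\alpha^2)<43$.
Hence $\alpha=1/5$.

The lines of $U$ in $V$ span $V$.
Applying Proposition~\ref{prop:embed} to them and any further line of $U$, we see that every line of $U$ lies in $V$.
Applying it to $U$ itself completes the proof.
\end{proof}

\section{Admissible graphs that are not Dynkin graphs}\label{sec:rho}
For a graph $K$ that is not a Dynkin graph, we write $\omega(K):=-\rho(K)$.

\begin{lemma}\label{lem:omega}
A graph $K$ with $\lambda_1(K)>2$ is admissible if and only if $\lambda_2(K)\le2$, $\rho(K)$ is defined, and $\omega(K)\ge2$.
In that case
\begin{equation}\label{eq:test}
c^\top C(K)c\ge-(\Sigma c)^2/\omega(K)\qquad\text{for all }c.
\end{equation}
\end{lemma}
\begin{proof}
Write $C=C(K)$.
Let $K$ be admissible.
Then $C$ is positive semidefinite on $\one^\perp$, so $\lambda_2(K)\le2$.
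On the hyperplane $\Sigma c=1$, the form $c^\top Cc$ is at least $-1/2$, and it is negative at a Perron vector.
So it attains a minimum $\mu\in[-1/2,0)$, and a minimizer satisfies $Cc=\mu\one$.
Hence $\omega(K)=-1/\mu\ge2$, and~\eqref{eq:test} holds.

Conversely, let $Cw=\one$ with $w^\top Cw=\Sigma w\le-2$.
If $C$ has only one negative eigenvalue, it is positive semidefinite on the $C$-orthogonal complement of $w$, which is $\one^\perp$.
This gives~\eqref{eq:test}, so $K$ is admissible.
\end{proof}

For an induced subgraph $K$ of $G$, let $\partial K$ be the set of vertices outside $K$ with a neighbor in $K$.
We write $|K|$ for the order of $K$.

\begin{lemma}\label{lem:far}
Let $G$ be an admissible graph of order $n$, and $K$ an induced subgraph with $\lambda_1(K)>2$.
Then $D:=G-(K\cup\partial K)$ is of finite type, and
\begin{equation}\label{eq:far}
n\le|K|+|\partial K|+2\omega(K)-4.
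\end{equation}
If equality holds, then $D$ has no edges.
\end{lemma}
\begin{proof}
Let $b$ be a Perron vector of $D$, and $c$ a Perron vector of $K$ with $\Sigma c=\Sigma b$.
Since $b-c\perp\one$, we have $b^\top C(D)b+c^\top C(K)c\ge0$.
The second term is negative, so $\lambda_1(D)<2$.
Lemma~\ref{lem:omega} for $K+D$ gives $\rho(D)\le\omega(K)-2$.
If $D$ is non-empty, the Cauchy--Schwarz inequality gives $\rho(D)\ge|D|^2/\one^\top C(D)\one\ge|D|/2$, and the last step is strict if $D$ has an edge.
\end{proof}

For an affine diagram $X$ and a vertex $u$ of it, put $t(X,u):=h/\delta_u$ and $q(X,u):=\rho(X-u)$.

\begin{lemma}\label{lem:pendant}
Let $K$ be an admissible graph with a vertex $z$ such that $K-z$ is a disjoint union of affine diagrams $X_1,\dots,X_j$, and $z$ has exactly one neighbor $u_i$ in each $X_i$.
Then all $t(X_i,u_i)$ have the same value $t$, and
\[
\omega(K)=2t(t+1)-\sum_{i=1}^jq(X_i,u_i).
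\]
\end{lemma}
\begin{proof}
Let $C(K)w=\one$.
Combining the rows of $X_i$ with the labels of $X_i$ as coefficients gives $w_z=-t(X_i,u_i)$.
On $X_i$, write $w=w'+(w_{u_i}/\delta_{u_i})\delta$, so that $w'$ vanishes at $u_i$.
Then $C(X_i-u_i)w'=\one$, so the entries of $w$ on $X_i$ add up to $q(X_i,u_i)+tw_{u_i}$.
The row of $z$ gives $\sum_iw_{u_i}=-2t-1$.
Adding all entries gives the formula.
\end{proof}

We record the values of $t$ and $q$, using~\eqref{eq:weyl}.
For a cycle of length $h$, we have $t=h$ and $q=(h^3-h)/12$.
For $\tilde D_r$ with $r\ge5$, there are two cases.
Either $t=2r-2$ and $q=\rho(D_r)$, or $t=r-1$ and $q=\rho(D_j)+\rho(D_{r-j})$ for some $j$, which is at least $(t^3-t)/12$ by convexity.
In both cases $t$ is an integer, and
\begin{equation}\label{eq:D}
|\tilde D_r|\le t+2,\qquad q\ge t(t+1)(t+2)/24.
\end{equation}
For $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$, the values $t>6$ that occur, and the least $q$ for each, are
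\begin{equation}\label{eq:E}
\begin{array}{c|ccccccc}
t&15/2&9&10&12&15&18&30\\\hline
X-u&A_3+D_5&A_7&A_8&E_6&D_8&E_7&E_8\\
q&35&42&60&78&140&399/2&620
\end{array}
\end{equation}

\section{A proof of Theorem~\ref{thm:B}}\label{sec:B}
Throughout this section, $U$ is a set of $n\ge276$ lines with common angle $\arccos(1/5)$.

\begin{proposition}\label{prop:deg}
Either $U$ is isometric to $\cW$, or $U$ induces a graph with maximum degree at most $6$.
\end{proposition}
\begin{proof}
Put $\nu:=n+24\ge300$.
Let $\theta$ be the largest eigenvalue of $F$, and $u$ a unit eigenvector for it.
By~\eqref{eq:tr}, $\theta\ge\nu/5$, with equality only if all non-zero eigenvalues are equal.
The row sums of the Gram matrix give $\theta\le\nu$.

Fix $v\in U$ and apply Lemma~\ref{lem:proj}~(i) to $Z=\frac12(uv^\top+vu^\top)$.
The sum of the values $z$ is $\theta(u,v)$, the sum of their squares is $\theta+24(u,v)^2$, and $\tr Z^2=\frac12(5+(u,v)^2)$.
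Hence
\begin{equation}\label{eq:cap}
\theta-60\le(u,v)^2(\theta^2/\nu-12).
\end{equation}
Summing over $v$ gives $\varphi(\theta)\ge0$, where $\varphi(x):=x^3/\nu-(\nu-12)x+60(\nu-24)$.
This function is convex for $x>0$, and
\[
\varphi(\nu/5)=-\tfrac{24}{125}(\nu-25)(\nu-300)\le0,\qquad
\varphi(\nu/2)=-\tfrac38\nu^2+66\nu-1440<0.
\]
So either $\nu=300$ and $\theta=60$, or $\theta>\nu/2$.
In the first case $U$ consists of $276$ lines spanning a space of dimension $23$, so it is isometric to $\cW$.

Let $\theta>\nu/2$.
The function $(x-60)/(x^2/\nu-12)$ decreases for $x\ge\nu/2$.
So~\eqref{eq:cap} gives $(u,v)^2\ge(\nu-60)/(\nu-12)\ge5/6$.
Choose the signs so that $(u,v)>0$ for all $v\in U$.
If $v_0$ had seven neighbors $v_1,\dots,v_7$, then $w:=3v_0+v_1+\dots+v_7$ would satisfy $|w|^2\le80$ and $(u,w)^2\ge100\cdot5/6>80$, which is impossible.
\end{proof}

In the next four lemmas, $G$ is a graph with maximum degree at most $6$ induced by $U$, and $G$ is not a Dynkin graph.
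Let $H$ be a component with $\lambda_1(H)>2$.
By Lemma~\ref{lem:far}, $G=H+D$ with $D$ of finite type.

\begin{lemma}\label{lem:cubic}
The graph $H$ has maximum degree $3$ and no cycle of length at most $6$.
If $K$ is an induced subgraph of $H$ with $\lambda_1(K)>2$ and at least $|K|-1$ edges, then
\begin{equation}\label{eq:key}
n\le2|K|+2\omega(K)-2,\qquad\text{and so}\qquad|K|+\omega(K)\ge139.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $H$ has a subgraph $X$, not necessarily induced, that is $K_{1,4}=\tilde D_4$ or a cycle of length at most $6$.
Its label vector $\delta$ has $\Sigma\delta\le6$.
If some vertex $z$ outside $X$ has a neighbor in $X$, let $K$ be induced on $X$ and $z$, and let $c$ be $2\delta$ on $X$ and $1$ at $z$.
Otherwise $H$ is $X$ with additional edges, and we let $K=H$ and $c=\delta$.
In both cases $c^\top C(K)c\le-2$ and $\Sigma c\le13$, so $2\omega(K)\le169$ by~\eqref{eq:test}.
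Since $|K|\le7$ and $|\partial K|\le35$, inequality~\eqref{eq:far} gives $n\le207$, a contradiction.

Paths and cycles are Dynkin graphs, so the maximum degree is exactly $3$.
For $K$ as in the statement, we have $|\partial K|\le3|K|-2(|K|-1)$, and~\eqref{eq:key} follows from~\eqref{eq:far}.
\end{proof}

\begin{lemma}\label{lem:cycle}
The graph $H$ has at most one cycle.
\end{lemma}
\begin{proof}
Suppose not, and take a smallest connected induced subgraph $K$ of cycle rank at least $2$.
It has no vertex of degree $1$.
Deleting a vertex that is not a cut vertex lowers the cycle rank by at most $2$, so $K$ has cycle rank at most $3$.
If the rank were $3$, then $K$ would have only four vertices of degree $3$.
A cycle would then contain a vertex of degree $2$, and deleting it would contradict minimality.
So $K$ has cycle rank $2$, and there are two cases.

First, let $K$ consist of two vertices joined by three paths of lengths $l_1\le l_2\le l_3$.
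Put $s:=l_1+l_2+l_3$.
The vector that takes the value $-(s-1)/2+i(l-i)/2$ at the $i$-th vertex of a path of length $l$ solves $C(K)w=\one$.
Hence
\[
|K|+\omega(K)=\frac{s^2-1}2-\sum_{j=1}^3\frac{l_j^3-l_j}{12}.
\]
The vector $c$ that decreases linearly from $1$ to $-1$ along each path has $\Sigma c=0$ and $c^\top C(K)c=\sum_j4/l_j-2$.
So $\sum_j1/l_j\ge1/2$, and either $l_1\le5$ or $l_1=l_2=l_3=6$.
In the latter case $|K|+\omega(K)=109$.
In the former, put $p:=l_2+l_3\ge7$.
The expression above increases with $l_1$ on $[1,5]$, and $l_2^3+l_3^3\ge p^3/4$.
Therefore
\[
|K|+\omega(K)\le2+\tfrac{61}{12}p+\tfrac12p^2-\tfrac1{48}p^3\le137,
\]
the maximum over positive integers being at $p=20$.
Both cases contradict~\eqref{eq:key}.

Second, let $K$ consist of disjoint cycles of lengths $h\le h'$ joined by a path.
Let $K'$ be induced on the first cycle, the next vertex of the joining path, and $h-3$ consecutive vertices of the second cycle at distance at least $2$ from the joining path.
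Then $K'$ has $2h-2$ vertices and $2h-3$ edges.
By Lemma~\ref{lem:pendant},
\[
|K'|+\omega(K')=2h-2+2h(h+1)-\rho(A_{h-1})-\rho(A_{h-3})=\frac{-h^3+15h^2+19h-9}6\le114.
\]
This again contradicts~\eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:2486}
We have $n\le2486$, with equality only if $G=E_{10}+2476K_1$.
\end{lemma}
\begin{proof}
We apply~\eqref{eq:key} to a suitable $K$.
In the first three cases, $K$ is an induced affine diagram together with one vertex of its boundary, and Lemma~\ref{lem:pendant} applies.

If $H$ has a cycle, of length $h$, then $\omega(K)=h(h+1)(25-h)/12\le204$, and $h\le24$ as $\omega(K)>0$.
If $H$ is a tree with two vertices of degree $3$, then it contains some $\tilde D_r$ with $r\ge5$.
By~\eqref{eq:D}, $\omega(K)\le t(t+1)(46-t)/24\le620$ and $|K|\le t+3\le48$.
If $H$ is a tree containing $\tilde E_6$ or $\tilde E_7$, then $t\le18$, so $\omega(K)\le684$ and $|K|\le9$.
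In all three cases $n<1400$.

The only remaining possibility is $H=E_r$ with $r\ge10$.
Lemma~\ref{lem:pendant} gives $\omega(E_{10})=1240$.
The computation in its proof, with one more pendant vertex, gives the values $-29/2$, $-30$ and $-93/2$ for $w$ at the last three vertices of the long arm of $E_{11}$.
Hence $\omega(E_{11})=30\cdot\frac{93}2+30+\frac{29}2-620=1639/2$.
If $r\ge11$, then~\eqref{eq:key} gives $n\le1659$.
If $r=10$, then Lemma~\ref{lem:far} with $K=H$ gives $n\le10+2480-4$, with equality only if $D$ has no edges.
\end{proof}

\begin{lemma}\label{lem:null}
The kernel of $C(G)$ has dimension at most $2$.
\end{lemma}
\begin{proof}
We first show that $\dim\ker C(T)\le1$ for every induced subtree $T$ of $H$.
Suppose not.
By the Parter--Wiener theorem (see~\cite{JLS}), a multiple eigenvalue of a tree is an eigenvalue of at least three components of $T-z$ for some vertex $z$.
So three components of $T-z$ have the eigenvalue $2$.
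If one of them were not a Dynkin graph, the others would be of finite type by Lemma~\ref{lem:far}.
Hence all three are affine diagrams $X_1,X_2,X_3$, none of which is $\tilde D_4$.
Let $K$ be induced on them and $z$.
By Lemma~\ref{lem:pendant},
\[
|K|+\omega(K)=1+\frac13\sum_{i=1}^3\left(2t(t+1)-3q(X_i,u_i)+3|X_i|\right).
\]
For type $\tilde D$, the summand is at most $t(t+1)(14-t)/8+3(t+2)\le91$ by~\eqref{eq:D}.
For type $\tilde E$, it is at most $84+27$ if $t\le6$, and at most $171/2+27$ if $t>6$ by~\eqref{eq:E}.
So $|K|+\omega(K)<114$, contrary to~\eqref{eq:key}.

Since $C(D)$ is non-singular, it remains to treat the case where $H$ has a cycle.
Let $z$ be a vertex of the cycle.
Then $H-z$ is a forest with at most two components.
If it is not a Dynkin graph, then $\dim\ker C(H-z)\le1$ by Lemma~\ref{lem:far} and the first paragraph, so $\dim\ker C(H)\le2$.
If it is a Dynkin graph, then $C(H-z)$ has at most two non-positive eigenvalues.
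By interlacing, $C(H)$ has at most three, and one of them is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:deg} and Lemmas~\ref{lem:omega}, \ref{lem:cubic} and~\ref{lem:cycle}, one of (i)--(iii) holds.
A non-trivial switching changes at least $n/2$ adjacencies at some vertex.
So $U$ induces at most one graph with maximum degree at most $6$, and (ii) and (iii) exclude each other.
For such a graph, the Gram matrix has an eigenvalue at least $\one^\top(2C+J)\one/n\ge n-8>60$, so (i) fails.
The converse statement follows from Lemma~\ref{lem:omega}.
In case (iii), Lemma~\ref{lem:2486} bounds $n$, and Lemma~\ref{lem:null} gives $n-d=\dim\ker(2C(G)+J)\le3$.

It remains to show that both bounds are attained.
We have $\lambda_2(E_{10})\le\lambda_1(\tilde E_8)=2$, and the equation $C(E_{10})w=\one$ is solvable since $\det C(E_{10})=-1$.
As in Lemma~\ref{lem:pendant}, $\rho(E_{10})=-1240$.
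So $\rho(E_{10}+2476K_1)=-2$, and this graph is admissible.

Let $H$ be a cycle of length $18$ with pendant vertices attached at three equally spaced vertices.
The matrix $C(H)$ is positive definite on the $18$ vertices of degree less than $3$, and its Schur complement on the other three is $-J/6$.
So $C(H)$ has one negative eigenvalue and a kernel of dimension $2$.
Define $w$ to be $-6$ at the pendant vertices, and $-13+i(6-i)/2$ at the $i$-th vertex of each arc of length $6$.
Then $C(H)w=\one$, and $\rho(H)=-399/2$.
Thus $G:=H+395K_1$ has $\rho(G)=-2$ and is admissible.
Every solution of $C(G)w=\one$ lies in the kernel of $2C(G)+J$, which therefore has dimension $3$.
This gives $416$ lines in $\R^{413}$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}
\begin{proof}[Proof of Theorem~\ref{thm:LS} and Corollary~\ref{cor:ext}]
A Dynkin graph of order $n$ with $f$ affine components gives $n$ lines spanning a space of dimension $n-\max\{f-1,0\}$.
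Since $n\ge3f$, a set of Dynkin type in $\R^d$ has at most $\lfloor3(d-1)/2\rfloor$ lines.
Equality forces $f=\lfloor(d-1)/2\rfloor$ and $n-3f\in\{0,1\}$, which gives exactly the listed graphs.
A set of type (iii) in Theorem~\ref{thm:B} has $d\ge273$ and $n\le d+3<\lfloor3(d-1)/2\rfloor$.
Finally, $\lfloor3(d-1)/2\rfloor$ is less than $276$ for $d\le184$, and greater than $276$ for $d\ge186$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
A set of Dynkin type can be extended by adding an isolated vertex.
So a strongly maximal set has at most $2486$ lines, and only $E_{10}+2476K_1$ can attain this number.
A proper superset of this set would be of Dynkin type by Theorem~\ref{thm:B}.
This is impossible, as subsets of sets of Dynkin type are of Dynkin type.
The last assertion follows from Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:srg}]
Let $G$ have one of the two parameter sets.
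Its eigenvalues are $112^1,2^{230},(-26)^{22}$ or $110^1,2^{220},(-25)^{22}$.
So $G$ is admissible and gives a set $U\subset\R^{23}$, whose frame operator $F$ has eigenvalues $33^1,56^{22}$ or $27^1,54^{22}$.
The simple eigenvalue has a unit eigenvector $u$ parallel to $\sum_{v\in U}v$, and $(u,v)$ equals $\sqrt{3/23}$ or $1/3$ for all $v\in U$.
By Theorem~\ref{thm:A} we may assume that $U\subset\cW$.
The set $Y:=\cW\setminus U$ has frame operator $60I-F$.
Let $\Gamma$ be its Gram matrix.

In the first case, $|Y|=23$ and $\Gamma$ has eigenvalues $27^1,4^{22}$.
After changing signs, $\Gamma=4I+J$, and $\sum_{y\in Y}y$ is a positive multiple of $u$ of norm $23\cdot27$.
It has inner product $9$ with each $v\in U$, so $B_v:=\{y\in Y:(v,y)=-1\}$ has size $7$.
As $Y$ is a basis, computing with $\Gamma^{-1}=(I-J/27)/4$ gives $(v,v')=|B_v\cap B_{v'}|-2$.
Distinct sets $B_v$ therefore meet in $1$ or $3$ points, and $253\binom74=\binom{23}4$.
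So they form the unique Steiner system $S(4,7,23)$, which determines $G$.

In the second case we follow the description of $\cW$ in~\cite{GS}.
Here $|Y|=33$, and $\Gamma$ has eigenvalues $33^1,6^{22},0^{10}$.
The matrix $\Gamma^2-6\Gamma$ has rank $1$ and diagonal entries $27$, so it equals $27J$ after changing signs.
The graph induced by $Y$ is then $2$-regular with eigenvalues $2$ and $-1$, so it is $11K_3$.
All eleven triangles have the same sum, which we may take to be $3u$.
Hence each $v\in U$ has inner product $-1$ with exactly one vertex of each triangle, and so defines a ternary word of length $11$.
The vector $v$ is $u/3-\frac13\sum(y-u)$, where $y$ runs over these eleven vertices.
If the words of $v$ and $v'$ agree in $g$ places, then $(v,v')=(2g-7)/3$.
So the $243$ words have mutual distances $6$ and $9$, and distance $9$ means adjacency.

Translate the words so that one of them is zero.
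All distances are divisible by $3$, so the words span a self-orthogonal ternary code.
This code has dimension at most $5$, and hence equals the set of words.
It has $132$ words of weight $6$ and $110$ of weight $9$, as does the dual of the ternary Golay code.
By the MacWilliams identities its dual is an $[11,6,5]$ code, which is unique~\cite{Pl}.
This determines $G$.
\end{proof}

\end{document}
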